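\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage[nottoc]{tocbibind}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\def\Xint#1{\mathchoice{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\newcommand{\mint}{\Xint-}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hd}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rr}{\varrho}
\newcommand{\eps}{\varepsilon}
\newcommand{\data}{\textnormal{\texttt{data}}}
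\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{A short proof of partial regularity\\ for manifold constrained $p(x)$-harmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of De Filippis' partial $C^{1,\beta_0}$-regularity theorem for manifold constrained $p(x)$-harmonic maps, using a single comparison with an unconstrained $p$-harmonic map. We also extend her dimension reduction for the singular set from Lipschitz exponents $p(\cdot)\ge2$ to H\"older exponents $p(\cdot)>1$.
\end{abstract}

\tableofcontents

\section*{Introduction}

This paper contains a direct proof of partial regularity for local minimizers of
\begin{equation}\label{energy}
W^{1,p(\cdot)}(\Omega,\M)\ni w\mapsto \E(w,\Omega):=\int_\Omega k(x)|Dw|^{p(x)}\,dx .
\end{equation}
Here $\Omega\subset\R^n$ is open and bounded, $n\ge2$, the functions $p$ and $k$ are H\"older continuous, $1<\gamma_1\le p\le\gamma_2$, and $\M\subset\R^N$ is a compact, $([\gamma_2]-1)$-connected submanifold. The assumptions are listed in Section \ref{S1}.

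We first recall the background. Variable exponent energies go back to Zhikov, see \cite{Z}, and are used to model electrorheological fluids \cite{RR}. Without the constraint, Coscia \& Mingione \cite{CM} showed that minimizers have a H\"older continuous gradient. Maps with values in one chart were studied by Ragusa, Tachikawa \& Takabayashi \cite{RTT} and by Tachikawa \cite{T}. For constant exponents, the constrained theory is due to Schoen \& Uhlenbeck \cite{SU}, Hardt \& Lin \cite{HL} and Luckhaus \cite{L}. The constrained problem with variable exponent was solved by De Filippis \cite{D}, and our main purpose is to reprove her theorem.

\begin{theorem}[{\cite[Theorem 1]{D}}]\label{T1}
Assume \textnormal{(P)}, \textnormal{(K)} and \textnormal{($\M$1)--($\M$2)}, and let $u\in W^{1,p(\cdot)}(\Omega,\M)$ be a local minimizer of \eqref{energy}. There are $\beta_0=\beta_0(\data)\in(0,1)$ and an open set $\Omega_0\subset\Omega$ such that $u\in C^{1,\beta_0}_{\mathrm{loc}}(\Omega_0,\M)$ and $\Sigma:=\Omega\setminus\Omega_0$ satisfies $\Hd^{n-\gamma_1}(\Sigma)=0$. More precisely, for some $\delta=\delta(\data)>0$, either $\Sigma$ is empty or $\dim_{\Hd}\Sigma\le n-(1+\delta)\gamma_1$.
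\end{theorem}

In particular $\Sigma=\emptyset$ when $\gamma_1\ge n$. The same estimates also give a sharper bound for $\Sigma$. It was obtained in \cite[Theorem 2]{D} for $p$ Lipschitz, $\gamma_1\ge2$ and $k\equiv1$; we need none of these three restrictions.

\begin{theorem}\label{T2}
Under the assumptions of Theorem \ref{T1},
\begin{itemize}
\item[i.] if $n\le[\gamma_1]+1$, then $\Sigma$ is discrete;
\item[ii.] if $n>[\gamma_1]+1$, then $\dim_{\Hd}\Sigma\le n-[\gamma_1]-1$.
\end{itemize}
\end{theorem}

The proof of Theorem \ref{T1} in \cite{D} uses three comparison maps. The first is a constrained minimizer with frozen exponent, for which higher integrability up to the boundary must be proved. The second comes from the $p$-harmonic approximation lemma and gives continuity. The third is defined in a chart of $\M$ and gives gradient regularity. Large exponents are treated separately. Harmonic approximation is also the basis of the later double phase theory of De Filippis \& Mingione \cite{DM}; for boundary regularity see Chlebicka, De Filippis \& Koch \cite{CDK}.

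We compare $u$ only with its unconstrained $p$-harmonic replacement $h$. The difference $u-h$ is used as a test function, so $h$ need not take values in $\M$, and both resulting error terms are handled by the \emph{interior} higher integrability of $u$. If $\psi$ is a mean of $1+|Du|$ on a ball of radius $r$, each error carries a positive power of the scale invariant quantity $r\psi$. This one estimate, \eqref{comparison} below, gives both the Morrey decay and the H\"older continuity of $Du$. There are no charts, no boundary estimates, no approximation lemma, and no distinction between $p<2$ and $p\ge2$, or between $p<n$ and $p\ge n$.

Several ingredients are borrowed. Combining a reverse H\"older inequality with harmonic replacement is the direct method of Giaquinta \& Giusti \cite{GG} for systems with quadratic growth. Freezing the exponent at its maximum, and proving Morrey decay before Campanato decay, follows \cite{CM}. The singular retraction is that of \cite[Lemma 6.1]{HL}, and averaging over translations is the device of Federer \& Fleming \cite{FF} as used in \cite{HKL,HL}; we change it slightly so that the translated maps fix $\M$. The route from there to higher integrability is that of \cite{Z,D}. Theorem \ref{T2} rests on the comparison with homogeneous extensions of \cite{SU,L,T} and on the Federer--Almgren argument as presented in \cite[Chapter 3]{S}. We prove all these steps. No result of \cite{D} is used, and the regularity theory we quote is collected in Section \ref{known}.

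\section{Notation, main assumptions and functional setting}\label{S1}

We write $B_r=B_r(x_0)$ for balls in $\R^n$ and $B^N_r$ for balls in $\R^N$ centered at the origin. Balls taken in $\Omega$ always have radius at most $1$ and closure contained in $\Omega$. The mean of $f$ on $B_r$ is $(f)_r=\mint_{B_r}f\,dx$, matrices carry the Euclidean norm, and $[t]$ is the integer part of $t$. For some $\alpha\in(0,1]$ we assume:
\begin{itemize}
\item[(P)] $p\in C^{0,\alpha}(\Omega)$ and $1<\gamma_1:=\inf_\Omega p\le\gamma_2:=\sup_\Omega p<\infty$;
\item[(K)] $k\in C^{0,\alpha}(\Omega)$ and $0<\lambda\le k\le\Lambda$;
\item[($\M$1)] $\M\subset\R^N$ is a compact $C^3$ submanifold without boundary;
\item[($\M$2)] $\M$ is $([\gamma_2]-1)$-connected, that is, $\pi_j(\M)=0$ for $0\le j\le[\gamma_2]-1$.
\end{itemize}
If $p$ and $k$ have different H\"older exponents, $\alpha$ is the smaller one. Constants denoted by $c$ depend only on
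\[
\data:=(n,N,\M,\lambda,\Lambda,\gamma_1,\gamma_2,\alpha,[p]_{0,\alpha},[k]_{0,\alpha}).
\]
Constants denoted by $C$ may also depend on the neighborhood under consideration.

Put $L:=\max_{y\in\M}|y|$ and $\M_t:=\{y:\dist(y,\M)<t\}$. By ($\M$1) we can fix $t_0\in(0,1/4)$ such that the nearest point projection $\Pi$ onto $\M$ is $C^2$ near $\overline{\M_{4t_0}}$. For $y\in\M$, $D\Pi(y)$ is the orthogonal projection onto $T_y\M$.

The space $W^{1,p(\cdot)}$ consists of the maps $w\in W^{1,1}$ with $(|w|+|Dw|)^{p(\cdot)}\in L^1$. We use minimality only in the following form, which is implied by \cite[Definition 3]{D}.

\begin{definition}
A map $u\in W^{1,p(\cdot)}(\Omega,\M)$ is a local minimizer of \eqref{energy} if $\E(u,B)\le\E(v,B)$ for every ball $B\Subset\Omega$ and every $v\in W^{1,p(\cdot)}(\Omega,\M)$ equal to $u$ outside $B$.
\end{definition}

\section{Preliminaries}

We list the classical facts that we need, and then construct competitors with values in $\M$.

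\subsection{Known regularity results}\label{known}

The first is the interior estimate for the $p$-Laplace system with constant exponent.

\begin{proposition}[\cite{U,GM,AF,DSV}]\label{uhl}
Let $p\in[\gamma_1,\gamma_2]$ be constant, and let $h\in W^{1,p}(B_r,\R^N)$ minimize $\int_{B_r}|Dh|^p\,dx$ for its own boundary values. Then, for $0<\rr\le r/2$,
\[
\sup_{B_{r/2}}|Dh|+\Big(\frac r\rr\Big)^{\mu}\mint_{B_\rr}|Dh-(Dh)_\rr|\,dx\le c\Big(\mint_{B_r}|Dh|^p\,dx\Big)^{1/p},
\]
where $c$ and $\mu\in(0,1)$ depend only on $n,N,\gamma_1,\gamma_2$.
\end{proposition}

The next four facts are in \cite[Chapters 2 and 6]{G}.
\begin{itemize}
\item \emph{Iteration lemma.} Let $f\ge0$ be bounded, $0<\vartheta<1$, $A\ge0$ and $0<e\le\gamma_2$. If $f(\rr)\le\vartheta f(t)+A(t-\rr)^{-e}$ for $r\le\rr<t\le2r$, then $f(r)\le c(\vartheta,\gamma_2)Ar^{-e}$.
\item \emph{Gehring's lemma.} Let $0\le f\in L^1(\Omega)$ and $0<\theta<1$. If $\mint_{B_r}f\le c_0(\mint_{B_{2r}}f^\theta)^{1/\theta}$ for all balls $B_{2r}$ in $\Omega$, then $(\mint_{B_r}f^\chi)^{1/\chi}\le c_1\mint_{B_{2r}}f$ for the same balls, with $\chi>1$ and $c_1$ depending only on $n,\theta,c_0$.
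\item \emph{Campanato's criterion.} If $0<\beta<1$ and $\mint_{B_\rr(x)}|f-(f)_\rr|\le C\rr^\beta$ for all $x$ near $x_0$ and all $\rr\le\rr_0$, then $f$ is $C^{0,\beta}$ near $x_0$.
\item \emph{Density lemma.} If $f\in L^1_{\mathrm{loc}}$ and $0<t<n$, the set where $\limsup_{r\to0}r^{-t}\int_{B_r(x)}|f|>0$ is $\Hd^t$-null.
\end{itemize}
Finally we record two elementary inequalities. For $\gamma_1-1\le e_1\le e_2$, $\kappa>0$ and $t\ge0$, the mean value theorem in the exponent gives
\begin{equation}\label{powers}
|t^{e_2}-t^{e_1}|\le c(\gamma_1,\kappa)(e_2-e_1)(1+t)^{e_2+\kappa}.
\end{equation}
For $p\in[\gamma_1,\gamma_2]$ and matrices $\xi_1,\xi_2$ we have the usual monotonicity inequality
\begin{equation}\label{monotone}
(|\xi_1|+|\xi_2|)^{p-2}|\xi_1-\xi_2|^2\le c\,\big(|\xi_1|^{p-2}\xi_1-|\xi_2|^{p-2}\xi_2\big)\cdot(\xi_1-\xi_2).
\end{equation}
Expressions of this kind are understood to be zero where their arguments vanish.

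\subsection{Some extension results}

Assumption ($\M$2) enters only through the following lemma.

\begin{lemma}[Retraction]\label{retr}
Let $Q:=[-L-2,L+2]^N$. There is $P\in W^{1,\gamma_2}(Q,\M)$ with $P=\Pi$ on $\M_{3t_0}$.
\end{lemma}

\begin{proof}
Divide $Q$ into equal closed cubes of diameter less than $t_0$. Let $Q_0\subset\M_{4t_0}$ be the union of those that meet $\M_{3t_0}$, and set $P:=\Pi$ on $Q_0$. Give $P$ arbitrary values in $\M$ at the other vertices. We extend $P$ to the faces $F\not\subset Q_0$ by induction on $j=\dim F$.

If $j\le[\gamma_2]$, the Lipschitz map $P|_{\partial F}$ has a continuous extension $F\to\M$, because $\pi_{j-1}(\M)=0$. Approximate it uniformly by a Lipschitz map $F\to\R^N$ with the same boundary values and compose with $\Pi$. This gives a Lipschitz extension.

If $j>[\gamma_2]$, take $P$ constant along the rays from the center of $F$. Since $j>\gamma_2$, we have $\int_0^1t^{j-1-\gamma_2}\,dt<\infty$, so this extends a map in $W^{1,\gamma_2}(\partial F)$ to a map in $W^{1,\gamma_2}(F)$ with that trace. At each stage the traces on common faces agree, so the pieces glue to a $W^{1,\gamma_2}$ map.
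\end{proof}

\begin{lemma}[Projection onto $\M$]\label{ext}
Let $B\Subset\Omega$ be a ball and $w\in W^{1,p(\cdot)}(B,\R^N)$ with $|w|\le L$. There is $\tilde w\in W^{1,p(\cdot)}(B,\M)$ such that $\tilde w=w$ a.e.\ on $\{w\in\M\}$ and
\[
\int_B|D\tilde w|^{p(x)}\,dx\le c\int_B|Dw|^{p(x)}\,dx .
\]
\end{lemma}

\begin{proof}
Let $\phi(y):=\min\{\dist(y,\M),t_0\}$. For $a\in B_1^N$ put $w_a:=w+\phi(w)a$. Then $|Dw_a|\le2|Dw|$, and $P(w_a)=w$ on $\{w\in\M\}$. For every Borel function $f\ge0$ and every $|y|\le L$,
\begin{equation}\label{average}
\mint_{B_1^N}f(y+\phi(y)a)\,da\le\sup_{\M_{2t_0}}f+c\int_{B^N_{L+1}}f .
\end{equation}
Indeed, if $\phi(y)<t_0$ then all points $y+\phi(y)a$ lie in $\M_{2t_0}$, and if $\phi(y)=t_0$ we change variables.

Let $P_j$ be mollifications of $P$. For $f=|P_j-P|+|DP_j-DP|$ the right side of \eqref{average} tends to $0$. By Fubini's theorem, along a subsequence and for a.e.\ $a$, we have $P_j(w_a)\to P(w_a)$ and $D(P_j(w_a))\to DP(w_a)Dw_a$ in $L^1(B)$. So $P(w_a)\in W^{1,1}(B,\M)$ and the chain rule holds for a.e.\ $a$. Now \eqref{average} with $f=(1+|DP|)^{\gamma_2}$ gives
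\[
\mint_{B_1^N}\int_B|D(P(w_a))|^{p(x)}\,dx\,da\le c\int_B|Dw|^{p(x)}\,dx ,
\]
and we take $\tilde w:=P(w_a)$ for a suitable $a$.
\end{proof}

\section{Partial regularity}

From now on $u$ is a local minimizer of \eqref{energy}, and
\[
g:=1+|Du|,\qquad \A(x,\xi):=k(x)p(x)|\xi|^{p(x)-2}\xi .
\]

\subsection{Basic regularity results}

\begin{lemma}[Caccioppoli inequality]\label{cacc}
If $B_{2r}\Subset\Omega$ and $p_1:=\inf_{B_{2r}}p$, then
\begin{equation}\label{cac}
\mint_{B_r}g^{p(x)}\,dx\le c+c\mint_{B_{2r}}\Big|\frac{u-(u)_{2r}}{r}\Big|^{p_1}dx .
\end{equation}
\end{lemma}

\begin{proof}
Let $p_2:=\sup_{B_{2r}}p$ and $r\le\rr<t\le2r$. Choose $\zeta\in C^1_c(B_t,[0,1])$ with $\zeta=1$ on $B_\rr$ and $|D\zeta|\le2/(t-\rr)$. Lemma \ref{ext}, applied on $B_t$ to $w:=(1-\zeta)u+\zeta(u)_{2r}$, gives a competitor for $u$. By minimality and $|u|\le L$,
\[
\int_{B_\rr}|Du|^{p(x)}\,dx\le c\int_{B_t\setminus B_\rr}|Du|^{p(x)}\,dx+\frac{c}{(t-\rr)^{p_2}}\int_{B_{2r}}|u-(u)_{2r}|^{p_1}\,dx .
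\]
Add $c\int_{B_\rr}|Du|^{p(x)}\,dx$ to both sides, divide by $c+1$ and use the iteration lemma. This proves \eqref{cac}, since $r^{p_1-p_2}\le r^{-cr^\alpha}\le c$.
\end{proof}

The next lemma is stated with constant exponents, and this keeps $p(\cdot)$ out of the later iteration.

\begin{lemma}[Reverse H\"older inequality]\label{geh}
There is $\delta=\delta(\data)>0$ with the following property. Every point of $\Omega$ lies in a ball $U\Subset\Omega$ such that, with $s:=\inf_Up$ and $q:=(1+\delta)^2s$, we have $(1+\delta)p\le q$ on $U$ and
\begin{equation}\label{reverse}
\Big(\mint_{B_r}g^q\,dx\Big)^{1/q}\le c\Big(\mint_{B_{4r}}g^s\,dx\Big)^{1/s}\qquad\text{whenever }B_{4r}\subset U .
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta:=\max\{1/\gamma_1,n/(n+1)\}<1$. For $p_1\in[\gamma_1,\gamma_2]$ we have $\theta p_1\ge1$ and $\frac1{\theta p_1}-\frac1{p_1}\le\frac1{n\gamma_1}<\frac1n$. So the Sobolev--Poincar\'e inequality from $W^{1,\theta p_1}$ to $L^{p_1}$ holds with a uniform constant, and \eqref{cac} gives
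\begin{equation}\label{pregeh}
\mint_{B_r}g^{p(x)}\,dx\le c\Big(\mint_{B_{2r}}g^{\theta p_1}\,dx\Big)^{1/\theta}\le c\Big(\mint_{B_{2r}}g^{\theta p(x)}\,dx\Big)^{1/\theta}.
\end{equation}
Apply Gehring's lemma to $g^{p(\cdot)}$ and write $\chi=(1+\delta)^2$. Then use the first inequality in \eqref{pregeh} on $B_{2r}$. With $p_1:=\inf_{B_{4r}}p$, we obtain
\[
\Big(\mint_{B_r}g^{\chi p_1}\,dx\Big)^{\frac1{\chi p_1}}\le c\Big(\mint_{B_{2r}}g^{p(x)}\,dx\Big)^{\frac1{p_1}}\le c\Big(\mint_{B_{4r}}g^{\theta p_1}\,dx\Big)^{\frac1{\theta p_1}}.
\]
Take $U$ so small that $\sup_Up\le s\min\{1+\delta,1/\theta\}$. Then $q\le\chi p_1$ and $\theta p_1\le s$, and \eqref{reverse} follows from H\"older's inequality.
\end{proof}

\begin{lemma}[Euler--Lagrange inequality]\label{EL}
If $\varphi\in W^{1,p(\cdot)}(\Omega,\R^N)$ is bounded and vanishes outside a ball $B\Subset\Omega$, then
\[
\int_B\A(x,Du)\cdot D\varphi\,dx\le c\int_B|\varphi||Du|^{p(x)}\,dx .
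\]
\end{lemma}

\begin{proof}
For small $t>0$ the map $\Pi(u-t\varphi)$ is a competitor, and $D\Pi(u-t\varphi)$ has operator norm at most $1+ct|\varphi|$. Hence
\[
\int_Bk(x)|Du|^{p(x)}\,dx\le\int_Bk(x)(1+ct|\varphi|)\,|Du-tD\varphi|^{p(x)}\,dx .
\]
Equality holds at $t=0$, so the derivative of the right side at $t=0$ is nonnegative. This is the claim.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Fix $U,s,q$ as in Lemma \ref{geh}. For $B_r(x_0)\subset U$ put
\[
\psi(r)=\psi(x_0,r):=\Big(\mint_{B_r(x_0)}g^s\,dx\Big)^{1/s}\ge1 .
\]
We use the exponents
\[
\kappa:=\min\Big\{\frac\alpha2,\ \delta(\gamma_1-1),\ \frac{\delta}{1+\delta}\Big\},\qquad\sigma:=\frac{\kappa}{2\gamma_2}.
\]
The proof has four steps.

\medskip\noindent\emph{Step 1: comparison.}
Let $B_r=B_r(x_0)\subset U$, write $\psi=\psi(r)$, and assume $r\psi\le1$. Let $B:=B_{r/4}$, and let $\bar p=p(\bar x)$ be the maximum of $p$ on $\overline B$. By \eqref{reverse}, $u\in W^{1,\bar p}(B)$. Let $h$ be the unique minimizer of $\int_B|Dh|^{\bar p}\,dx$ in $u+W_0^{1,\bar p}(B,\R^N)$. We claim that
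\begin{equation}\label{comparison}
\Big(\mint_B|Du-Dh|^{\bar p}\,dx\Big)^{1/\bar p}\le c\,(r\psi)^\sigma\psi .
\end{equation}

The minimality of $h$ and \eqref{reverse} give
\begin{equation}\label{hbound}
\Big(\mint_B(|Du|+|Dh|)^{\bar p}\,dx\Big)^{1/\bar p}\le c\,\psi .
\end{equation}
Projecting $h$ onto the closed ball $\overline{B^N_L}$ keeps its boundary values and does not increase its energy, so $|h|\le L$ by uniqueness. Since $p\le\bar p$ on $B$, the map $\varphi:=u-h$, extended by zero, is admissible in Lemma \ref{EL}. Also $\int_B\A(\bar x,Dh)\cdot D\varphi\,dx=0$. Put $W:=(|Du|+|Dh|)^{\bar p-2}|D\varphi|^2$. By \eqref{monotone}, Lemma \ref{EL}, (P), (K) and \eqref{powers},
\begin{align*}
\mint_BW\,dx&\le c\mint_B\A(\bar x,Du)\cdot D\varphi\,dx\\
&=c\mint_B\A(x,Du)\cdot D\varphi\,dx+c\mint_B\big(\A(\bar x,Du)-\A(x,Du)\big)\cdot D\varphi\,dx\\
&\le c\mint_B|\varphi|\,g^{\bar p}\,dx+cr^\alpha\mint_Bg^{\bar p-1+\kappa}|D\varphi|\,dx=:\mathrm{(I)}+\mathrm{(II)} .
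\end{align*}
We have $|\varphi|\le2L$, and $\mint_B|\varphi|\,dx\le cr\psi$ by Poincar\'e's inequality and \eqref{hbound}. As $(1+\delta)\bar p\le q$, H\"older's inequality and \eqref{reverse} give
\[
\mathrm{(I)}\le c\Big(\mint_B|\varphi|^{\frac{1+\delta}\delta}dx\Big)^{\frac\delta{1+\delta}}\Big(\mint_Bg^{(1+\delta)\bar p}\,dx\Big)^{\frac1{1+\delta}}\le c\,(r\psi)^{\frac\delta{1+\delta}}\psi^{\bar p}.
\]
The choice of $\kappa$ ensures $(\bar p-1+\kappa)\frac{\bar p}{\bar p-1}\le(1+\delta)\bar p\le q$. So H\"older's inequality, \eqref{reverse} and \eqref{hbound} give
\[
\mathrm{(II)}\le cr^\alpha\psi^{\bar p-1+\kappa}\,\psi\le c\,(r\psi)^\kappa\psi^{\bar p}.
\]
Thus $\mint_BW\,dx\le c(r\psi)^\kappa\psi^{\bar p}$. Finally,
\[
|D\varphi|^{\bar p}\le(|Du|+|Dh|)^{\bar p-1}|D\varphi|=W^{1/2}(|Du|+|Dh|)^{\bar p/2}.
\]
The Cauchy--Schwarz inequality and \eqref{hbound} yield $\mint_B|D\varphi|^{\bar p}\,dx\le c(r\psi)^{\kappa/2}\psi^{\bar p}$, which implies \eqref{comparison}.

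Write $Du=Dh+D\varphi$, and combine \eqref{comparison} with Proposition \ref{uhl} and \eqref{hbound}. Since $1\le s\le\bar p$, we find $c_*=c_*(\data)$ such that, whenever $r\psi(r)\le1$ and $0<\tau\le1/8$,
\begin{align}
\psi(\tau r)&\le c_*\big[1+\tau^{-n}(r\psi(r))^\sigma\big]\psi(r),\label{size}\\
\mint_{B_{\tau r}}|Du-(Du)_{\tau r}|\,dx&\le c_*\big[\tau^\mu+\tau^{-n}(r\psi(r))^\sigma\big]\psi(r).\label{osc}
\end{align}

\medskip\noindent\emph{Step 2: Morrey decay.}
Set
\[
b:=\frac{\sigma}{2(n+\mu)},\qquad\eta:=\frac{b\mu}2<\frac12 .
\]
Choose $\tau\le1/8$ with $\tau^{-\eta}\ge2c_*$, and put $\eps:=\tau^{n/\sigma}$. If $r\psi(r)<\eps$, then \eqref{size} gives $\psi(\tau r)\le\tau^{-\eta}\psi(r)$, and therefore $\tau r\psi(\tau r)<\eps$ again.

Suppose now that
\begin{equation}\label{small}
R\,\psi(x_0,R)<\eps\qquad\text{for some }B_R(x_0)\Subset U .
\end{equation}
The same holds, with the same $R$, for all centers $x$ in a neighborhood $V$ of $x_0$. By induction $\psi(x,\tau^jR)\le\tau^{-j\eta}/R$ for $j\ge0$. For $\tau^{j+1}R<r\le\tau^jR$ we have $\psi(x,r)\le\tau^{-n}\psi(x,\tau^jR)$. Hence
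\begin{equation}\label{morrey}
\psi(x,r)\le Cr^{-\eta}\qquad\text{for all }x\in V,\ 0<r\le R .
\end{equation}

\medskip\noindent\emph{Step 3: H\"older continuity of the gradient.}
Still assuming \eqref{small}, we get $r\psi(x,r)\le Cr^{1/2}$ from \eqref{morrey}. So for all small $r$, uniformly in $x\in V$, we may use \eqref{osc} with $r^b$ in place of $\tau$. Since $\sigma/2-bn=b\mu=2\eta$, on the ball of radius $\rr=r^{1+b}$ about $x$ we obtain
\[
\mint_{B_\rr}|Du-(Du)_\rr|\le C\big(r^{b\mu}+r^{\sigma/2-bn}\big)r^{-\eta}\le C\rr^{\beta_0},\qquad\beta_0:=\frac\eta{1+b}.
\]
By Campanato's criterion $u$ is $C^{1,\beta_0}$ near $x_0$. The exponent $\beta_0$ depends only on $\data$.

\medskip\noindent\emph{Step 4: the singular set.}
Let $\Omega_0$ be the open set of points near which $u$ is $C^{1,\beta_0}$, and let $\Sigma:=\Omega\setminus\Omega_0$. By Step 3,
\begin{equation}\label{singular}
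r\,\psi(x,r)\ge\eps\qquad\text{whenever }x\in\Sigma\text{ and }B_r(x)\Subset U .
\end{equation}
By H\"older's inequality, $\liminf_{r\to0}r^{q-n}\int_{B_r(x)}g^q>0$ at every $x\in\Sigma\cap U$, while $g^q\in L^1_{\mathrm{loc}}(U)$. If $q\ge n$, this forces $\Sigma\cap U=\emptyset$. If $q<n$, the density lemma gives $\Hd^{n-q}(\Sigma\cap U)=0$. Countably many balls $U$ cover $\Omega$, and $q\ge(1+\delta)\gamma_1$ for each of them. Theorem \ref{T1} follows.\qed

\section{Dimension reduction}

We keep the notation of the last proof. By Step 4 we only need to consider balls $U$ with $q<n$. For $B_r(x_0)\subset U$ put
\[
\omega(x_0,r):=\mint_{B_r(x_0)}|Du(x)(x-x_0)|\,dx .
\]
Since $s\le p_1$ and $u$ is bounded, \eqref{cac} implies
\begin{equation}\label{oscu}
(r\psi(r))^{p_1}\le cr+c\mint_{B_{2r}}|u-(u)_{2r}|\,dx\qquad\text{for }B_{2r}\subset U .
\end{equation}
In particular $r\psi(r)\le c$, and \eqref{reverse} gives
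\begin{equation}\label{universal}
\Big(\mint_{B_r}g^q\,dx\Big)^{1/q}\le\frac cr\qquad\text{for }B_{8r}\subset U .
\end{equation}

\subsection{Compactness of blow-ups and monotonicity formula}

Weak convergence of blow-ups is enough for our purposes. We never need to know that the limit is a minimizer.

\begin{lemma}[Compactness]\label{comp}
Let $K\subset U$ be compact, $z_j\in K$ and $r_j\to0$. A subsequence of $u_j(y):=u(z_j+r_jy)$ converges weakly in $W^{1,q}(B_2(0))$ to a map $v$, and the set
\[
S:=\Big\{y\in B_2(0):\ \liminf_{\rr\to0}\mint_{B_\rr(y)}|v-(v)_\rr|>0\Big\}
\]
is $\Hd^{n-q}$-null. Moreover, if $|y_j|\le1$, $y_j\to\bar y$ and $x_j:=z_j+r_jy_j$, then:
\begin{itemize}
\item[(a)] if $x_j\in\Sigma$ for all $j$, then $\bar y\in S$;
\item[(b)] if $\omega(x_j,3r_j)\to0$, then $Dv(y)(y-\bar y)=0$ for a.e.\ $y\in B_2(0)$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{universal} the sequence is bounded in $W^{1,q}(B_2(0))$, so a subsequence converges weakly in this space and strongly in $L^1$. Poincar\'e's inequality and the density lemma, applied to $|Dv|^q$, give $\Hd^{n-q}(S)=0$.

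In case (a), \eqref{singular} and \eqref{oscu} show that $\mint_{B_\rr(y_j)}|u_j-(u_j)_\rr|\ge\eps^{\gamma_2}/c$ for each fixed $\rr<1$ and all large $j$. This bound passes to the limit. Claim (b) follows from weak lower semicontinuity, because $\int_{B_2(0)}|Du_j(y)(y-y_j)|\,dy\le c\,\omega(x_j,3r_j)$.
\end{proof}

\begin{lemma}[Monotonicity]\label{mono}
For every $x_0\in U$ we have $\omega(x_0,r)\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
Take $x_0=0$ and $p_0:=p(0)$, and note that $p_0+\kappa\le q<n$. Let $\partial_\nu u$ and $D_Tu$ be the radial and tangential parts of $Du$. Put
\[
E(r):=\int_{B_r}|Du|^{p_0}\,dx,\qquad G(r):=\int_{B_r}g^{p_0+\kappa}\,dx,\qquad Z:=|Du|^{p_0-2}|\partial_\nu u|^2 .
\]
Let $r$ be so small that $|p-p_0|\le\kappa/2$ on $B_r$. By \eqref{powers}, with $\kappa/2$ in place of $\kappa$,
\[
\big|k(x)t^{p(x)}-k(0)t^{p_0}\big|\le cr^\alpha(1+t)^{p_0+\kappa}\qquad\text{for }x\in B_r,\ t\ge0 .
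\]
For a.e.\ $r$ the map $w(x):=u(rx/|x|)$ is a competitor in $B_r$, and $\int_{B_r}|Dw|^e=\frac r{n-e}\int_{\partial B_r}|D_Tu|^e$ for $1\le e\le q$. Minimality therefore gives
\[
(n-p_0)E(r)\le r\int_{\partial B_r}|D_Tu|^{p_0}\,d\Hd^{n-1}+Cr^\alpha\big(G(r)+rG'(r)\big).
\]
Since $1-(1-t)^{p_0/2}\ge t/2$ on $[0,1]$, we have $|D_Tu|^{p_0}\le|Du|^{p_0}-Z/2$. Hence, for a.e.\ small $r$,
\begin{equation}\label{monof}
\frac{r^{p_0-n}}2\int_{\partial B_r}Z\,d\Hd^{n-1}\le\big(r^{p_0-n}E(r)\big)'+Cr^{\alpha+p_0-n-1}\big(G(r)+rG'(r)\big).
\end{equation}
By \eqref{universal}, $G(r)\le cr^{n-p_0-\kappa}$. So the integral of the last term over $(\rr,2\rr)$ is at most $C\rr^{\alpha-\kappa}$, and this term is integrable near $0$ because $\kappa<\alpha$. Integrating \eqref{monof}, we see that $|x|^{p_0-n}Z$ is integrable near the origin. Finally $|\partial_\nu u|^{p_0}\le|Du|^{p_0/2}Z^{1/2}$, so
\[
\omega(0,r)^{p_0}\le cr^{p_0-n}\int_{B_r}|\partial_\nu u|^{p_0}\,dx\le c\big(r^{p_0-n}E(r)\big)^{\frac12}\Big(\int_{B_r}|x|^{p_0-n}Z\,dx\Big)^{\frac12}.
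\]
The first factor is bounded by \eqref{universal}, and the second tends to $0$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Let $d:=n-[\gamma_1]$. If $d\le0$, then $\Sigma=\emptyset$ by Theorem \ref{T1}, so assume $d\ge1$. Since $n-q<d$, every set $S$ from Lemma \ref{comp} satisfies $\Hd^d(S)=0$.

\medskip\noindent\emph{Case 1: $n=[\gamma_1]+1$.}
Suppose that $x_j\to z\in U$ with $x_j\in\Sigma\setminus\{z\}$. Apply Lemma \ref{comp} with $z_j:=z$ and $r_j:=|x_j-z|$. Along a subsequence, $(x_j-z)/r_j$ converges to a unit vector $\bar y$, and $\bar y\in S$ by (a). By Lemma \ref{mono} and (b) with $y_j=0$, the limit $v$ is homogeneous of degree zero. So $t\bar y\in S$ for $0<t\le1$, contradicting $\Hd^1(S)=0$.

\medskip\noindent\emph{Case 2: $n>[\gamma_1]+1$.}
Fix a compact set $K\subset U$ and $\varsigma\in(0,1)$. For small $\epsilon,r>0$ put
\[
F(\epsilon,r):=\{x\in\Sigma\cap K:\ \omega(x,3r)\le\epsilon\}.
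\]
We claim that there is $\epsilon>0$ such that, for all $r\le\epsilon$ and $z\in F(\epsilon,r)$, the set $F(\epsilon,r)\cap B_r(z)$ lies within distance $\varsigma r$ of a $(d-1)$-plane through $z$.

Suppose not. Then there are $r_j\le1/j$ and $z_j\in F(1/j,r_j)$ for which we can choose successively $y_j^1,\dots,y_j^d\in B_1(0)$ with $z_j+r_jy_j^i\in F(1/j,r_j)$, each $y^i_j$ at distance at least $\varsigma$ from the span of the preceding ones. Along a subsequence $y_j^i\to y^i$, and the $y^i$ span a space $Y$ of dimension $d$. Lemma \ref{comp} gives $0\in S$ and
\[
Dv(y)\,y=0,\qquad Dv(y)(y-y^i)=0\qquad\text{a.e.\ in }B_2(0).
\]
Subtracting, we find that $v$ is constant in the directions of $Y$. Thus $Y\cap B_1(0)\subset S$, contradicting $\Hd^d(S)=0$. The claim is proved.

By Lemma \ref{mono}, $\Sigma\cap K$ is the union of the sets $\Sigma_l:=\bigcap_{r\le1/l}F(\epsilon,r)$ over the integers $l\ge1/\epsilon$. Let $z\in\Sigma_l$ and $r\le1/l$. By the claim, a maximal $\varsigma r$-separated subset of $\Sigma_l\cap B_r(z)$ has at most $c(n)\varsigma^{1-d}$ points. So this set is covered by that many balls of radius $\varsigma r$ centered in $\Sigma_l$. After $i$ repetitions it is covered by $(c(n)\varsigma^{1-d})^i$ balls of radius $\varsigma^ir$. Given $t>d-1$, choose $\varsigma$ with $c(n)\varsigma^{t+1-d}<1$. Letting $i\to\infty$ gives $\Hd^t(\Sigma_l)=0$ for all $l$, and hence $\Hd^t(\Sigma\cap K)=0$. Countably many such sets $K$ cover $\Sigma$, so $\dim_{\Hd}\Sigma\le d-1=n-[\gamma_1]-1$.\qed

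\begin{thebibliography}{99}
\bibitem{AF} E. Acerbi, N. Fusco, Regularity for minimizers of non-quadratic functionals: the case $1<p<2$. J. Math. Anal. Appl. 140, 115--135, (1989).
\bibitem{CDK} I. Chlebicka, C. De Filippis, L. Koch, Boundary regularity for manifold constrained $p(x)$-harmonic maps. arXiv:2001.06243, (2020).
\bibitem{CM} A. Coscia, G. Mingione, H\"older continuity of the gradient of $p(x)$-harmonic mappings. C. R. Acad. Sci. Paris S\'er. I Math. 328, 363--368, (1999).
\bibitem{D} C. De Filippis, Partial regularity for manifold constrained $p(x)$-harmonic maps. Calc. Var. \& PDE 58:47, (2019); arXiv:1806.07325.
\bibitem{DM} C. De Filippis, G. Mingione, Manifold constrained non-uniformly elliptic problems. J. Geom. Anal. 30, 1661--1723, (2020).
\bibitem{DSV} L. Diening, B. Stroffolini, A. Verde, Everywhere regularity of functionals with $\varphi$-growth. Manuscripta Math. 129, 449--481, (2009).
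\bibitem{FF} H. Federer, W. H. Fleming, Normal and integral currents. Ann. of Math. 72, 458--520, (1960).
\bibitem{GG} M. Giaquinta, E. Giusti, Nonlinear elliptic systems with quadratic growth. Manuscripta Math. 24, 323--349, (1978).
\bibitem{GM} M. Giaquinta, G. Modica, Remarks on the regularity of the minimizers of certain degenerate functionals. Manuscripta Math. 57, 55--99, (1986).
\bibitem{G} E. Giusti, Direct Methods in the Calculus of Variations. World Scientific, River Edge, (2003).
\bibitem{HKL} R. Hardt, D. Kinderlehrer, F.-H. Lin, Stable defects of minimizers of constrained variational principles. Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 5, 297--322, (1988).
\bibitem{HL} R. Hardt, F.-H. Lin, Mappings minimizing the $L^p$ norm of the gradient. Comm. Pure Appl. Math. 40, 555--588, (1987).
\bibitem{L} S. Luckhaus, Partial H\"older continuity for minima of certain energies among maps into a Riemannian manifold. Indiana Univ. Math. J. 37, 349--367, (1988).
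\bibitem{RTT} M. A. Ragusa, A. Tachikawa, H. Takabayashi, Partial regularity of $p(x)$-harmonic maps. Trans. Amer. Math. Soc. 365, 3329--3353, (2013).
\bibitem{RR} K. R. Rajagopal, M. R\r{u}\v{z}i\v{c}ka, Mathematical modeling of electrorheological materials. Contin. Mech. Thermodyn. 13, 59--78, (2001).
\bibitem{SU} R. Schoen, K. Uhlenbeck, A regularity theory for harmonic maps. J. Differential Geom. 17, 307--335, (1982).
\bibitem{S} L. Simon, Theorems on Regularity and Singularity of Energy Minimizing Maps. Birkh\"auser, Basel, (1996).
\bibitem{T} A. Tachikawa, On the singular set of minimizers of $p(x)$-energies. Calc. Var. \& PDE 50, 145--169, (2014).
\bibitem{U} K. Uhlenbeck, Regularity for a class of non-linear elliptic systems. Acta Math. 138, 219--240, (1977).
\bibitem{Z} V. V. Zhikov, On some variational problems. Russian J. Math. Phys. 5, 105--116, (1997).
\end{thebibliography}

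\end{document}
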